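\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eg}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{The Seneta--Heyde norming for branching random walks\\ by comparison with the derivative martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of A\"id\'ekon and Shi that the critical additive martingale of a branching random walk, multiplied by $\sqrt n$, converges in probability to a constant times the limit of the derivative martingale. An elementary inequality for Laplace transforms shows that sums over particles which are dominated term by term by the truncated derivative martingale concentrate, merely because this martingale converges. The proof requires no spinal decomposition, no conditioned random walk and no $L\log L$-type condition.
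\end{abstract}

\section{Introduction}\label{sec:intro}

When the natural martingale of a branching process tends to zero, one looks for deterministic constants which restore a non-trivial limit. Such constants are called a \emph{Seneta--Heyde norming}, after the solution of this problem for Galton--Watson processes. For the additive martingale of the branching random walk at the critical parameter, the question was raised by Biggins and Kyprianou \cite{BK05}. Hu and Shi \cite{HS09} found the order $\sqrt n$ under strong integrability assumptions. A\"id\'ekon and Shi \cite{AS14} then proved convergence in probability to a multiple of the limit of the \emph{derivative martingale}. They worked under two $L\log L$-type conditions, which are sufficient \cite{A13} and necessary \cite{C15} for this limit to be non-trivial.

The first moment of the additive martingale, restricted to particles that stay above a barrier, is given by a classical random walk estimate. The difficulty is to prove concentration. In \cite{AS14} this is done by a second moment computation along a conditioned spine. Boutaud and Maillard \cite{BM19} gave what is, to our knowledge, the simplest proof so far, and extended it to stable spines in \cite{BM20}. They reduce concentration to a truncated first moment bound. The proof of that bound takes up most of their article and involves:
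\begin{itemize}
\item the spinal decomposition, and a transfer between the spine conditioned to stay non-negative up to time $n$ and the spine conditioned to do so forever;
\item invariance principles for both conditioned walks, and a formula for the potential kernel of the killed walk;
\item a Tauberian lemma which turns the $L\log L$-type conditions into integral tests.
\end{itemize}

The present article shows that all of this can be omitted. We use two observations instead.
\begin{itemize}
\item Split a sum over generation $n$ according to the ancestors in generation $k$. If each piece is bounded by the corresponding piece of the truncated derivative martingale, then the fluctuations of the sum are controlled by those of the martingale (Lemma~\ref{lem:comparison}). The latter vanish as $k\to\infty$, since a non-negative martingale converges.
\item The rescaled additive martingale has no such bound, but it acquires one when each particle is weighted by the probability that a random walk started from it avoids the barrier for $\eg n$ steps. This changes the expectation by a factor close to $1$.
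\end{itemize}
Apart from standard martingale theory, the only inputs are the many-to-one formula and the classical estimates for the probability that a random walk stays non-negative. The earlier proofs quote these estimates; we include a short derivation in an appendix.

Several ingredients are borrowed. The barrier and the truncated derivative martingale go back to Harris \cite{H99} and Biggins and Kyprianou \cite{BK04}, and we remove the barrier as in \cite{AS14}. From \cite{BM19} we take the scheme of studying Laplace transforms conditionally on a fixed generation $k$, letting first $n$ and then $k$ go to infinity. Extending the time horizon by a factor close to $1$ is a device from \cite[Lemma~5.2]{KV17}, also used in \cite{BM19}. Two further works are related in spirit. For Gaussian multiplicative chaos, Lacoin \cite{L22} links the two truncated martingales by a conditional expectation and concludes in $L^2$. For directed polymers, Comets and Yoshida \cite{CY06} deduce a central limit theorem from the positivity of a martingale limit, without a second moment assumption. What we believe to be new is the comparison argument of Section~\ref{sec:prop} and its use for this problem.

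\subsection*{Definitions and results}

A branching random walk starts from a single particle at $0$. Each particle is replaced in the next generation by a finite or countable set of children, whose displacements from their parent form an independent copy of a fixed point process on $\mathbb R$. We write $X_u$ for the position of the particle $u$ and $|u|$ for its generation, and $v\le u$ if $v$ is $u$ or one of its ancestors. The $\sigma$-field generated by the generations $0,\dots,n$ is $\FF_n$. Empty sums, and empty suprema of non-negative numbers, are $0$, and $\inf\emptyset=+\infty$.

We take the branching to be supercritical and assume
\begin{gather}
\E\Bigg[\sum_{|u|=1}e^{-X_u}\Bigg]=1,\qquad \E\Bigg[\sum_{|u|=1}X_ue^{-X_u}\Bigg]=0,\label{eq:boundary}\\
\sigma^2:=\E\Bigg[\sum_{|u|=1}X_u^2e^{-X_u}\Bigg]\in(0,\infty).\label{eq:variance}
\end{gather}
The additive and derivative martingales are
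\[
W_n=\sum_{|u|=n}e^{-X_u},\qquad D_n=\sum_{|u|=n}X_ue^{-X_u}.
\]
Under these assumptions, $D_n$ has an almost sure limit $D_\infty\in[0,\infty)$ \cite{BK04}; this will also come out of the proof. Throughout, we put
\[
c=\sqrt{\frac{2}{\pi\sigma^2}}.
\]

\begin{theorem}\label{th:main}
Under \eqref{eq:boundary} and \eqref{eq:variance},
\[
\sqrt n\,W_n\underset{n\to\infty}{\longrightarrow}c\,D_\infty\quad\text{in probability.}
\]
\end{theorem}

In \cite{AS14} and \cite{BM19}, this is proved under the additional conditions
\begin{equation}\label{eq:LlogL}
\E\big[W_1\log_+^2W_1\big]<\infty,\qquad \E\big[Z_1\log_+Z_1\big]<\infty,\quad\text{where }Z_1=\sum_{|u|=1}X_u^+e^{-X_u}.
\end{equation}
These only decide whether the limit is degenerate. If they hold, then $D_\infty>0$ almost surely on survival \cite{A13}, and otherwise $D_\infty=0$ almost surely \cite{C15}. We use neither of these two results.

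Section~\ref{sec:prelim} introduces the associated random walk. In Section~\ref{sec:proof}, we state the concentration estimate (Proposition~\ref{prop:concentration}) and deduce Theorem~\ref{th:main} from it. The estimate is proved in Section~\ref{sec:prop}, and the random walk facts in Appendix~\ref{app:walk}.

\section{Many-to-one formula and harmonic function}\label{sec:prelim}

\subsection{The many-to-one formula}

Let $(S_n)_{n\ge0}$ be the random walk with $S_0=0$ and step distribution
\[
\P(S_1\in\cdot\,)=\E\Bigg[\sum_{|u|=1}e^{-X_u}\ind_{X_u\in\,\cdot}\Bigg].
\]
By \eqref{eq:boundary} and \eqref{eq:variance}, this is a probability distribution with mean $0$ and variance $\sigma^2$. Induction on $n$ gives the usual many-to-one formula (see e.g.\ \cite[Section~2.1]{AS14}): for measurable $F\ge0$,
\begin{equation}\label{eq:mto}
\E\Bigg[\sum_{|u|=n}e^{-X_u}F(X_{u_1},\dots,X_{u_n})\Bigg]=\E\big[F(S_1,\dots,S_n)\big],
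\end{equation}
where $u_j$ is the ancestor of $u$ in generation $j$.

\subsection{The harmonic function $h$}

For $x\ge0$, let $\tau_x=\min\{n:x+S_n<0\}$, which is almost surely finite. For measurable $f:[0,\infty)\to[0,\infty)$, define
\[
Q_nf(x)=\E\big[f(x+S_n)\ind_{\tau_x>n}\big],\qquad p_n(x)=Q_n1(x)=\P(\tau_x>n),\qquad h(x)=-\E[S_{\tau_x}].
\]
The function $h$ is a constant multiple of the renewal function of the strict descending ladder heights. The next lemma holds for every centered random walk of variance $\sigma^2\in(0,\infty)$. Part (b) is due to Kozlov \cite{K76}; see \cite[Lemma~2.1]{AS14} for the value of the constant.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item[(a)] The function $h$ is finite, positive and non-decreasing. It satisfies $h(x)/x\to1$ as $x\to\infty$, and $Q_nh=h$ for all $n$.
\item[(b)] For each $x\ge0$, $\sqrt n\,p_n(x)\to c\,h(x)$ as $n\to\infty$. Moreover, there is $C<\infty$ such that $\sqrt n\,p_n(x)\le C\,h(x)$ for all $x\ge0$ and $n\ge1$.
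\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Fix $a>0$, and let $\NN_n$ be the set of particles $u$ of generation $n$ such that $X_v\ge-a$ for all $v\le u$. For measurable $f\ge0$, put
\[
\Sigma_n(f)=\sum_{u\in\NN_n}e^{-X_u}f(a+X_u).
\]
For $k\le n$ and $v\in\NN_k$, let $\Sigma_n^v(f)$ be the same sum restricted to $u\ge v$. The branching property and \eqref{eq:mto} give
\begin{equation}\label{eq:mean}
\E[\Sigma_n^v(f)\mid\FF_k]=e^{-X_v}Q_{n-k}f(a+X_v),\qquad\text{hence}\qquad \E[\Sigma_n(f)\mid\FF_k]=\Sigma_k(Q_{n-k}f).
\end{equation}

The truncated versions of $W_n$ and $D_n$ are
\[
W_n'=\Sigma_n(1),\qquad D_n'=\Sigma_n(h).
\]
Since $Q_1h=h$, the process $(D_n')$ is a non-negative martingale with mean $h(a)$. It converges almost surely to a limit $D_\infty'$, and $\E[D'_\infty]\le h(a)$ by Fatou's lemma. Since $Q_11\le1$, the process $(W_n')$ is a non-negative supermartingale. Its mean $p_n(a)$ tends to $0$, so $W_n'\to0$ almost surely, and therefore
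\begin{equation}\label{eq:min}
m_n:=\inf_{u\in\NN_n}X_u\ge-\log W_n'\longrightarrow\infty\quad\text{a.s.}
\end{equation}
Finally, for fixed $k$, Lemma~\ref{lem:walk}(b) and dominated convergence in the sum over $\NN_k$ yield
\begin{equation}\label{eq:first}
\sqrt n\,\E[W_n'\mid\FF_k]=\Sigma_k\big(\sqrt n\,p_{n-k}\big)\underset{n\to\infty}{\longrightarrow}c\,D_k'\quad\text{a.s.}
\end{equation}

To pass from conditional means to the variables themselves, we use the following estimate, which is proved in the next section.

\begin{proposition}\label{prop:concentration}
Let $K\in(0,\infty)$, let $f_n$ be measurable functions with $0\le f_n\le Kh$, and put $A_n=\Sigma_n(f_n)$. Then, for every $r>0$,
\[
\lim_{k\to\infty}\ \sup_{n\ge k}\ \P\big(\big|A_n-\E[A_n\mid\FF_k]\big|\ge r\big)=0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We apply the proposition to a minorant of $\sqrt n\,W_n'$, show that little is lost in this replacement, and then remove the barrier.

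\medskip
\emph{First step: the minorant.} Fix $\eg>0$, write $\ell=\lceil\eg n\rceil$ and $c_\eg=c/\sqrt{1+\eg}$, and set
\[
A_n=\Sigma_n\big(\sqrt n\,p_\ell\big)=\sqrt n\,\E[W'_{n+\ell}\mid\FF_n].
\]
By Lemma~\ref{lem:walk}(b), $\sqrt n\,p_\ell\le C\eg^{-1/2}h$, so Proposition~\ref{prop:concentration} applies. By \eqref{eq:first}, for fixed $k$,
\[
\E[A_n\mid\FF_k]=\sqrt n\,\E[W'_{n+\ell}\mid\FF_k]\underset{n\to\infty}{\longrightarrow}c_\eg D_k'\quad\text{a.s.}
\]
Hence, for every $r>0$ and every $k$,
\[
\limsup_{n\to\infty}\P\big(|A_n-c_\eg D_\infty'|\ge3r\big)\le\sup_{n\ge k}\P\big(\big|A_n-\E[A_n\mid\FF_k]\big|\ge r\big)+\P\big(c_\eg|D_k'-D_\infty'|\ge r\big).
\]
Letting $k\to\infty$ shows that $A_n\to c_\eg D_\infty'$ in probability.

\medskip
\emph{Second step: letting $\eg\to0$.} Since $p_\ell\le1$, the difference $\sqrt n\,W_n'-A_n$ is non-negative. Its expectation is $\sqrt n\,(p_n(a)-p_{n+\ell}(a))$, which tends to $(c-c_\eg)h(a)$. From
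\[
|\sqrt n\,W_n'-cD_\infty'|\le(\sqrt n\,W_n'-A_n)+|A_n-c_\eg D_\infty'|+(c-c_\eg)D_\infty'
\]
and the first step, we get
\[
\limsup_{n\to\infty}\E\big[1\wedge|\sqrt n\,W_n'-cD_\infty'|\big]\le2(c-c_\eg)h(a).
\]
As $\eg$ is arbitrary, $\sqrt n\,W_n'\to cD_\infty'$ in probability.

\medskip
\emph{Third step: letting $a\to\infty$.} Let $G_a$ be the event that $X_u\ge-a$ for every particle $u$. Outside $G_a$ we have $\sup_nW_n>e^a$, so $\P(G_a^c)\le e^{-a}$ by the maximal inequality for non-negative martingales. On $G_a$, the set $\NN_n$ is the whole generation $n$. Thus $W_n=W_n'$ and
\[
|D_n-D_n'|\le D_n'\,\sup_{y\ge m_n}\Big|\frac{y}{h(a+y)}-1\Big|,
\]
which tends to $0$ almost surely by \eqref{eq:min} and Lemma~\ref{lem:walk}(a). So $D_n\to D_\infty'$ almost surely on $G_a$. Since $a$ is arbitrary, $D_\infty$ exists almost surely, and it equals $D_\infty'$ on $G_a$. By the second step, for every $r>0$,
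\[
\limsup_{n\to\infty}\P\big(|\sqrt n\,W_n-cD_\infty|\ge r\big)\le e^{-a},
\]
and we conclude by letting $a\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:concentration}}\label{sec:prop}

For an integrable $A\ge0$, the quantity $\E[e^{-(A-\E A)}]$ is at least $1$, and it is close to $1$ only if $A$ is concentrated. The following lemma says that, for sums of independent terms with small means, decreasing the terms can hardly increase this quantity.

\begin{lemma}\label{lem:comparison}
Let $(A^i,B^i)_{i\in I}$ be a countable family of independent pairs of random variables with $0\le A^i\le B^i$ and $\E B^i\le\delta$. Put $A=\sum_iA^i$ and $B=\sum_iB^i$, and suppose that $\E B<\infty$. Then
\[
\E\big[e^{-(A-\E A)}\big]\le\exp\big(e^{\delta}\,\E B\big)\,\E\big[e^{-B}\big].
\]
\end{lemma}

\begin{proof}
We have $e^{-A^i}\le e^{-B^i}+(B^i-A^i)$, and $1\le e^\delta\,\E[e^{-B^i}]$ by Jensen's inequality. Therefore
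\[
\E\big[e^{-A^i}\big]\le\E\big[e^{-B^i}\big]\Big(1+e^\delta\,\E[B^i-A^i]\Big)\le\E\big[e^{-B^i}\big]\exp\big(e^\delta\,\E B^i-\E A^i\big),
\]
where the last step uses $1+t\le e^t$ and $e^\delta\ge1$. Take the product over $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:concentration}]
Dividing by $K$, we may assume that $f_n\le h$. Let $n\ge k$. Given $\FF_k$, the pairs $(\Sigma_n^v(f_n),\Sigma_n^v(h))$, $v\in\NN_k$, are independent, and their sum is $(A_n,D_n')$. By \eqref{eq:mean}, the conditional means of their second coordinates add up to $D_k'$, and each is at most
\[
\delta_k:=\sup_{v\in\NN_k}e^{-X_v}h(a+X_v).
\]
Since $e^{-y}h(a+y)\to0$ as $y\to\infty$, \eqref{eq:min} shows that $\delta_k\to0$ almost surely.

Put $\Delta=A_n-\E[A_n\mid\FF_k]$. We apply Lemma~\ref{lem:comparison} conditionally on $\FF_k$, and then use that $(e^{-D_n'})_{n\ge0}$ is a bounded submartingale with limit $e^{-D_\infty'}$:
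\begin{align*}
\E\big[e^{-\Delta}\,\big|\,\FF_k\big]&\le\exp\big(e^{\delta_k}D_k'\big)\,\E\big[e^{-D_n'}\,\big|\,\FF_k\big]\\
&\le\exp\big(e^{\delta_k}D_k'\big)\,\E\big[e^{-D_\infty'}\,\big|\,\FF_k\big]=:1+\eta_k.
\end{align*}
The variable $\eta_k$ does not depend on $n$. Almost surely, $e^{\delta_k}D_k'\to D_\infty'<\infty$, and $\E[e^{-D_\infty'}\mid\FF_k]\to e^{-D_\infty'}$ by L\'evy's upward theorem. Hence $\eta_k\to0$ almost surely.

The function $\phi(t)=e^{-t}-1+t$ is non-negative, and $\phi(t)\ge\phi(r)>0$ for $|t|\ge r$. Since $\E[\Delta\mid\FF_k]=0$, we have just shown that $\E[\phi(\Delta)\mid\FF_k]\le\eta_k$. The conditional Markov inequality gives
\[
\P(|\Delta|\ge r)\le\E\Big[1\wedge\frac{\eta_k}{\phi(r)}\Big]\quad\text{for all }n\ge k,
\]
and the right-hand side tends to $0$ as $k\to\infty$ by bounded convergence.
\end{proof}

\appendix

\section{The random walk killed below the origin}\label{app:walk}

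For completeness, we derive the classical Lemma~\ref{lem:walk} from Wald's identity, the elementary renewal theorem and the following two textbook facts.
\begin{itemize}
\item The ladder heights of a centered random walk with finite positive variance have finite mean \cite[XVIII.5, Theorem~1]{F71}.
\item If $(b_n)$ is non-negative and monotone, and $\sum_nb_ns^n\sim b\,(1-s)^{-1/2}$ as $s\uparrow1$ with $b>0$, then $b_n\sim b/\sqrt{\pi n}$. This is Karamata's theorem \cite[XIII.5, Theorem~5]{F71}.
\end{itemize}
For part (b), we imitate optional stopping of Wald's exponential martingale. Exponential moments may be infinite, so we modify the exponential on the negative half-line and control the error by Taylor's formula, as in Lindeberg's proof of the central limit theorem.

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
(a) The successive decrements of the strict descending ladder heights are positive and i.i.d., with mean $\mu<\infty$. Let $\nu(x)$ be the number of them needed for their sum to exceed $x$. That sum is then $-S_{\tau_x}$, so $h(x)=\mu\,\E[\nu(x)]$ by Wald's identity. Thus $h$ is finite, positive and non-decreasing, and $h(x)/x\to1$ by the elementary renewal theorem. The Markov property at time $1$ gives $h(x)=-\E[S_1]+Q_1h(x)=Q_1h(x)$.

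\medskip
(b) Choose $g\in C^3(\mathbb R)$, bounded together with its first three derivatives, such that $g(y)=e^{-y}$ for $y\ge0$. Put $L=\|g'\|_\infty\ge1$. For $\lambda>0$, let $s=(1+\sigma^2\lambda^2/2)^{-1}$. Since $g''=g$ on $[0,\infty)$, Taylor's formula shows that, for a constant $L'$ and all $y\ge0$,
\[
\big|\E[g(\lambda(y+S_1))]-s^{-1}g(\lambda y)\big|\le L'\lambda^2\,\E\big[S_1^2\wedge\lambda|S_1|^3\big].
\]
The last expectation vanishes as $\lambda\to0$, and $1-s\sim\sigma^2\lambda^2/2$. So there is a function $\omega$, with $\omega(\lambda)\to0$ as $\lambda\to0$, such that
\begin{equation}\label{eq:taylor}
\big|s\,\E[g(\lambda(y+S_1))]-g(\lambda y)\big|\le\omega(\lambda)(1-s)\quad\text{for all }y\ge0.
\end{equation}

For $x\ge0$, write $\tau=\tau_x$ and $Y_n=x+S_n$, so that $h(x)=x+\E|Y_\tau|$. Define
\[
q=1-\E[s^\tau]=(1-s)\sum_{n\ge0}s^np_n(x),\qquad J=1-e^{-\lambda x}+\E\big[s^\tau(g(\lambda Y_\tau)-1)\big].
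\]
A telescoping sum gives
\[
J-q=\E\big[s^\tau g(\lambda Y_\tau)\big]-g(\lambda x)=\sum_{n\ge0}s^n\,\E\Big[\ind_{\tau>n}\big(s\,g(\lambda Y_{n+1})-g(\lambda Y_n)\big)\Big].
\]
By \eqref{eq:taylor} and the Markov property, it follows that
\begin{equation}\label{eq:Jq}
|J-q|\le\omega(\lambda)\,q.
\end{equation}
Moreover, $|J|\le L\lambda h(x)$. Since $g'(0)=-1$, dominated convergence gives $J/\lambda\to h(x)$ as $\lambda\to0$.

For fixed $x$, \eqref{eq:Jq} now yields $q\sim\lambda h(x)$, that is,
\[
\sum_{n\ge0}s^np_n(x)\sim\frac{\sqrt2\,h(x)}{\sigma\sqrt{1-s}}\quad\text{as }s\uparrow1.
\]
Karamata's theorem gives $\sqrt n\,p_n(x)\to c\,h(x)$.

For the uniform bound, choose $\lambda_0>0$ such that $\omega\le1/2$ on $(0,\lambda_0]$. For $\lambda\le\lambda_0$ and all $x\ge0$, \eqref{eq:Jq} implies
\[
(1-s^n)\,p_n(x)\le q\le2L\lambda h(x).
\]
Take $\lambda=\lambda_0/\sqrt n$. Then $s^n\le(1+\sigma^2\lambda_0^2/2)^{-1}<1$ by Bernoulli's inequality, and the bound $\sqrt n\,p_n(x)\le C\,h(x)$ follows.
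\end{proof}

\end{document}
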